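# A strong law for the surface of noise reduced Eden clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eden A clusters grown from one site of the square lattice are studied for every value of the noise reduction parameter $m$. We prove a strong law of large numbers for the surface sites of the $N$-particle cluster. Their number and their radial width, each divided by $N^{1/2}$, converge to explicit functionals of the limit shape. The width coefficient is positive for $m\ge13$. It approaches its zero-noise value from below, with a gap of order $m^{-1/2}$, and that value is $0.06305\ldots$ rather than the earlier estimate $0.05896\ldots$.

## I. Introduction

The Eden model [1] is a basic example of growth with a rough surface. In version A, a *surface site* is a vacant lattice site adjacent to the cluster, including those inside holes. At each step a uniformly chosen surface site receives a hit. With noise reduction [2], a site joins the cluster on its $m$th hit, so $m=1$ is the ordinary model.

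Batchelor, Henry and Watt [3] simulated growth from a seed on the square lattice for $1\le m\le64$. They fitted the surface width to a two-exponent ansatz, in which lattice anisotropy takes over at large size. A derivation of that regime has to control the density of surface sites along the interface at a prescribed cluster size. To our knowledge, even the order of magnitude of their total number has not been proved at all large sizes. In this paper we determine the density, and from it the large-size width, for every $m$.

## II. Surface scaling law

Let the cluster have $N$ particles and surface sites $x_1,\dots,x_{\mathcal N}$, with the seed at the origin. The width is defined by

$$w^2=\frac1{\mathcal N}\sum_i|x_i|^2-\Big(\frac1{\mathcal N}\sum_i|x_i|\Big)^2 .\tag{2.1}$$

The ansatz of Ref. [3] is $w\sim a(m)N^{1/6}$ below a crossover size $N^*(m)$, and $w\sim b(m)N^{1/2}$ above it. The coefficients were fitted, and a continuum approximation gave $b(\infty)\approx0.05896$.

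Rigorous work on Eden growth uses first-passage percolation. The rescaled cluster has a deterministic limit shape [4], with known bounds on the rate of convergence [5]. Strict convexity and differentiability of the planar shape have recently been announced for exponential bond weights [6]. These results locate the surface sites but do not count them.

Bouch [7] bounded the expected perimeter of the planar bond model by $CN^{18/19}$. The strongest results we know are those of Damron, Hanson and Lam [8] for bond weights. For planar exponential weights, their bounds on the perimeter at time $t$ are:

- $at$, outside a set of times of upper density $O(1/a)$;
- $Ct^{3/2}\log t$, at all large times;
- $Ct(\log t)^C$, at all large times, under an unproved curvature hypothesis.

We obtain an asymptotic equality at all large times, with no hypothesis on the shape.

Give each site a Poisson clock of rate $m$, and count a ring at a surface site as a hit. This leaves the law of the sequence of clusters unchanged. Write $A_t$ for the cluster at time $t$ and $\partial A_t$ for its surface. The times $\tau_x$ that sites spend on the surface are independent Gamma variables with shape $m$ and mean one. Let $T(x,y)$ be the least sum of the $\tau$'s along a lattice path from $x$ to $y$, omitting the first site. Then $A_t=\{x:T(0,x)\le t\}$.

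The mean $\bar T(x)=\mathbb E\,T(0,x)$ is subadditive, so

$$\mu(x)=\lim_{n\to\infty}\bar T(nx)/n\ \le\ \bar T(x)\ \le\ |x|_1 .$$

The function $\mu$ extends to a norm with the lattice symmetries; its positivity follows from Eq. (3.3) below. Let $K$ be its unit ball, with area $\kappa$ and boundary $\varrho(\theta)$ in polar coordinates. On $\partial K$ define the probability measure

$$\sigma(d\theta)=\frac{\varrho(\theta)^2}{2\kappa}\,d\theta .$$

**Theorem 1.** *Fix $m\ge1$, a continuous function $f$ on $\mathbb R^2$, and $\epsilon,q>0$. With probability $1-O(N^{-q})$,*

$$\Big|\frac1{\sqrt N}\sum_{i=1}^{\mathcal N}f\big(x_i\sqrt{\kappa/N}\big)-2\sqrt\kappa\int f\,d\sigma\Big|\le\epsilon .\tag{2.2}$$

*Consequently, almost surely and in mean,*

$$\frac{\mathcal N}{\sqrt N}\to2\sqrt\kappa,\qquad \frac{w}{\sqrt N}\to b(m),\tag{2.3}$$

*where*

$$b(m)^2=\frac{2\,(M_2M_4-M_3^2)}{M_2^3},\qquad M_k=\int_0^{2\pi}\varrho(\theta)^k\,d\theta .\tag{2.4}$$

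By the Cauchy–Schwarz inequality, $b(m)=0$ exactly when $K$ is a disc.

**Theorem 2.** *For every $m\ge13$ we have $b(m)>0$. Put*

$$b_\infty=\Big[\frac13-\frac12\Big(\frac12+\frac{\ln(1+\sqrt2)}{2\sqrt2}\Big)^2\Big]^{1/2}=0.06305\ldots\tag{2.5}$$

*There are constants $c,C>0$ such that, for all large $m$, both $b_\infty-b(m)$ and $2\sqrt\kappa-2\sqrt2$ lie between $c\,m^{-1/2}$ and $C\,m^{-1/2}$.*

Theorem 2 is proved in Sec. III and Theorem 1 in Sec. IV.

## III. Zero-noise limit

Without noise, a completed cluster is a diamond with $N=2k^2-2k+1$ particles. Its $4k$ surface sites are equally spaced along the edges $|x|_1=k$. Set

$$\rho(u)=\sqrt{u^2+(1-u)^2},\qquad \bar\rho=\int_0^1\rho\,du=\frac12+\frac{\ln(1+\sqrt2)}{2\sqrt2}.\tag{3.1}$$

Since $\int_0^1\rho^2du=2/3$, Eq. (2.1) gives $w^2/N\to\frac12(\frac23-\bar\rho^2)=b_\infty^2$. The smaller value in Ref. [3] comes from averaging uniformly in angle, whereas Eq. (2.1) averages over sites.

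For finite $m$ we use a standard path-counting bound. Let $\lambda>0$ and $\gamma=\mathbb Ee^{-\lambda\tau}=(1+\lambda/m)^{-m}$. Suppose that $\zeta_1,\zeta_2>0$ satisfy

$$\gamma\,(\zeta_1+\zeta_1^{-1}+\zeta_2+\zeta_2^{-1})<1 .\tag{3.2}$$

Summing over self-avoiding paths, and then dropping self-avoidance, bounds $\mathbb Ee^{-\lambda T(0,x)}$ by a constant times $\zeta_1^{-x_1}\zeta_2^{-x_2}$. Jensen's inequality then gives

$$\lambda\mu(x)\ge x_1\ln\zeta_1+x_2\ln\zeta_2 .\tag{3.3}$$

Taking $\zeta_1=\zeta_2=2$ and $\lambda$ large shows that $\mu$ is a norm for every $m$.

For $m\ge13$, take $\lambda=(\sqrt2-1)m$ and $\zeta_1=\zeta_2=\zeta=0.998\cdot2^{m/2-1}$. Then $\gamma=2^{-m/2}$, and the left side of (3.2) is less than $0.999$. Moreover,

$$\ln\zeta-\lambda/\sqrt2\ge0.05368\,m-0.6952>0 .$$

Thus $\mu(1,1)>\sqrt2\ge\sqrt2\,\mu(1,0)$. The shape is not a disc, so $b(m)>0$.

To treat large $m$, put $g(u)=1-\mu(u,1-u)$ on $[0,1]$. This function is nonnegative, concave and symmetric about $1/2$. Fix $0<u\le1/2$, let $H(u)=-2u\ln u-(1-u)\ln(1-u)$, and choose

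$$\lambda=\sqrt{2H(u)m},\qquad\zeta_1=u^2/\gamma,\qquad\zeta_2=(1-u)/\gamma .$$

Condition (3.2) holds for large $m$, and $\ln(1/\gamma)\ge\lambda-H(u)$. Hence

$$g(u)\le\sqrt{2H(u)/m}\quad\text{for all large }m.\tag{3.4}$$

In particular $\max g=g(1/2)=O(m^{-1/2})$.

For a lower bound, follow the path that always steps to the cheaper of its north and east neighbours. Each step examines two new weights, and the path has diagonal asymptotic direction. Therefore $g(1/2)\ge\frac12\mathbb E|\tau-\tau'|\ge cm^{-1/2}$, where $\tau,\tau'$ are independent weights.

In the variable $u$ we have $M_k=4\int_0^1\rho^{k-2}(1-g)^{-k}du$. It follows that $\kappa=2+4\int_0^1g\,du+O(1/m)$, and concavity gives the claim about $\kappa$. Expanding Eq. (2.4) gives

$$2b(m)^2=2b_\infty^2+\int_0^1g\,\chi\,du+O(1/m),\qquad \chi=4\rho^2-6\bar\rho\rho-\tfrac83+6\bar\rho^2 .\tag{3.5}$$

The function $\chi$ is symmetric about $1/2$ and has integral zero. It is strictly decreasing on $[0,1/2]$, because $8\rho\ge4\sqrt2>6\bar\rho$. Since $g$ is nondecreasing there, the integrand in

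$$\int_0^1g\chi\,du=2\int_0^{1/2}\!\!\int_0^{1/2}[g(u)-g(v)][\chi(u)-\chi(v)]\,du\,dv$$

is nonpositive.

As $H(u)\to0$ when $u\to0$, Eq. (3.4) supplies a fixed $u_0\in(0,1/8)$ with $g\le g(1/2)/4$ on $[0,u_0]$ for all large $m$. Concavity gives $g\ge g(1/2)/2$ on $[1/4,1/2]$. The double integral is therefore at most $-cm^{-1/2}$, and its modulus is $O(m^{-1/2})$. This proves Theorem 2.

## IV. Analytical results

From now on $m$ is fixed, and $c,C$ denote positive constants depending only on $m$. A state $\eta$ records the number of hits $n_x\in\{0,\dots,m\}$ at each site. An *arbitrary initial state* is any finite nonempty cluster $A$, with any counters on $\partial A$. We write $\mathcal F_t$ for the history up to time $t$, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

The proof has two main parts. A comparison of length scales fixes the rate at which particles are added, averaged over a long but bounded time. A separate estimate shows that the number of surface sites cannot oscillate during such a time.

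### A. Propagation of the surface

The first lemma is a site version of the estimates of Kesten and Alexander [5]. We include a short proof, whose second half follows an idea of Burago [9].

**Lemma 1.** *Let $z\in\mathbb R^2$ and $n\ge1$. With probability at least $1-Ce^{-n^{1/4}}$,*

$$|T(x,y)-\mu(y-x)|\le Cn^{2/3}\quad\text{for all sites }x,y\in z+nK .$$

*Proof.* Write each $\tau_x$ as $1/(2m)$ times the squared length of a standard Gaussian vector in $\mathbb R^{2m}$. Then $\sqrt{T(x,y)}$ is an infimum of $(2m)^{-1/2}$-Lipschitz functions of these vectors. By Gaussian concentration [10], it deviates from its mean by more than $v$ with probability at most $2e^{-mv^2}$. Hence

$$\mathbb P\big(|T(x,y)-\bar T(y-x)|>n^{2/3}\big)\le Ce^{-cn^{1/3}}\quad\text{if }|y-x|_1\le Cn .$$

By a union bound, it remains only to show that $\bar T(x)\le\mu(x)+C|x|_1^{2/3}$.

Let $n=|x|_1$ be large. Choose a realization in which all passage times between sites of $\{|y|_1\le Cn\}$ are within $n^{2/3}$ of their means. For $C$ large, the optimal path from $0$ to $2x$ stays in this set, because $\bar T\ge\mu$.

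The Hobby–Rice theorem [11] states that, for any two integrable functions on an interval, some subinterval carries half of each integral. Applied to the velocity of the path, it gives an arc with displacement $x$. The two remaining arcs also have total displacement $x$. Move the cuts to neighbouring sites of the path and use subadditivity. This gives $\bar T(2x)\ge2\bar T(x)-Cn^{2/3}$. Apply this inequality to $x,2x,4x,\dots$ and sum the geometric series. ∎

For growth from the seed, it follows that with probability at least $1-Ce^{-t^{1/4}}$,

$$(u-Ct^{2/3})K\cap\mathbb Z^2\subset A_u\subset(u+Ct^{2/3})K\qquad\text{for all }u\le2t .\tag{4.1}$$

Next put $d_A(z)=\min_{y\in A}\mu(z-y)$, and let $[z]$ be the lattice site nearest to $z$. Let $T_A(x)$ be the time at which $x$ is occupied when the initial cluster is $A$. The following lemma compares the growing cluster with a parallel set of an earlier one. Amir, Elboim and Kozma [12] used such a comparison in their study of competing growth.

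**Lemma 2.** *Take an arbitrary initial state, a point $z\in\mathbb R^2$, and $n\ge\max(d_A(z),1)$. With probability at least $1-Ce^{-n^{1/4}}$,*

$$|T_A([z])-d_A(z)|\le Cn^{2/3},\qquad\sup_{s\ge0}\big|d_{A_s}(z)-(d_A(z)-s)_+\big|\le Cn^{2/3}.\tag{4.2}$$

*Proof.* Couple the remaining waiting times to fresh weights $\tau_x$, so that they are no larger on $\partial A$ and are equal outside $A\cup\partial A$. Assume the event of Lemma 1 in $z+5nK$.

Let $x$ be a site of $z+2nK$. Starting from the point of $A$ nearest to $x$ gives $T_A(x)\le d_A(x)+Cn^{2/3}$. If $d_A(x)>1$, let $y$ be the last site of the optimal path from $A$ to $x$ with $\mu(x-y)\ge d_A(x)-1$. Then $\mu(x-y)\le d_A(x)$, and all later sites lie outside $A\cup\partial A$. Hence $T_A(x)\ge T(y,x)\ge d_A(x)-Cn^{2/3}$. This lower bound is trivial if $d_A(x)\le1$. The first inequality follows.

The point $x\in A_s$ nearest to $z$ lies in $z+nK$, so $d_A(x)\le s+Cn^{2/3}$. This gives the lower bound on $d_{A_s}(z)$. For the upper bound, take a shortest segment from $A$ to $z$. Every point $z'$ on it with $d_A(z')\le s-Cn^{2/3}$ has $[z']\in A_s$. ∎

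### B. Comparison of length scales

Fix $z_0\in\mathbb R^2$ and $\ell\ge1$, and introduce the weight

$$\psi(z)=\big(1+\mu(z-z_0)/\ell\big)^{-3}.$$

It satisfies $\int\psi\le C\ell^2$ and $\psi(z)\le(1+\mu(z-z')/\ell)^3\psi(z')$. The next lemma is a weighted form of Kneser's inequality for parallel sets [13].

**Lemma 3.** *For finite nonempty $A$, the image of the measure $\psi(z)\,dz$ under $d_A$ has a density $\Lambda_A$ satisfying*

$$\Lambda_A(v)\le(v/r)^4\Lambda_A(v')\qquad\text{if }0<r\le v'\le v\text{ and }r\le\ell .\tag{4.3}$$

*Proof.* Partition the plane into cells $V_y$, $y\in A$, according to the $\mu$-nearest point of $A$. Break ties by a fixed ordering. The triangle inequality shows that $V_y$ is star-shaped about $y$. In polar coordinates,

$$\Lambda_A(v)=2\kappa v\sum_{y\in A}\int_{\partial K}\psi(y+v\omega)\,\mathbf 1\{y+v\omega\in V_y\}\,\sigma(d\omega).$$

The indicator is nonincreasing in $v$. So $\Lambda_A(v)\le(v/v')(1+(v-v')/\ell)^3\Lambda_A(v')$, which implies (4.3). ∎

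Write $h=h(r)=r^{5/6}$. Define the perimeter at scale $r$, and the growth rate at that scale, by

$$P_r(A)=\frac1h\int_r^{r+h}\Lambda_A(v)\,dv,\qquad G_r(t)=\frac1h\int\psi(z)\,\mathbf 1\{[z]\in A_{t+h}\setminus A_t\}\,dz .$$

Both are at most $C\ell^2/h$. Lemma 3 gives

$$\Lambda_A(v)\le(v/r)^4P_r(A)\qquad\text{if }v\ge r+h\text{ and }r\le\ell .\tag{4.4}$$

Let $S(A)=\sum_{x\in\partial A}\psi(x)$. Each surface site is occupied within unit time with probability at least $c$. Thus for $r\ge1$ we have $S(A_t)\le Ch\,\mathbb E[G_r(t)\mid\mathcal F_t]$, and so

$$\|S(A_t)\|_p\le Ch\,\|G_r(t)\|_p .\tag{4.5}$$

**Lemma 4.** *There is an integer $r_0\ge256$ with the following property. Let $r\ge r_0$ and $J\ge0$ be integers with $R=2^Jr\le\ell$. Let $1\le p\le r^{1/8}$ and $t\ge14R$. For an arbitrary initial state, both $\|P_r(A_t)\|_p$ and $\|G_r(t)\|_p$ are at most*

$$(1+Cr^{-1/6})\max_{k=0,1,\dots,14R}\|P_R(A_{t-k})\|_p+C\ell^2e^{-R^{1/8}} .\tag{4.6}$$

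*Proof.* Put $s=\lceil r+2h\rceil\le2r$ and $\delta=e^{-r^{1/8}}$. We first run the process for time $s$ from a cluster $A$. Call $z$ *bad* if (4.2) fails with $n=\max(d_A(z),4r)$, and *good* otherwise. The indicator that $z$ is bad has $L^p$ norm at most $Ce^{-n^{1/8}}$.

Suppose that $2r\le\ell$, and consider $P_r(A_s)$. A good point with $r\le d_{A_s}(z)\le r+h$ must have $d_A(z)\le4r$. Hence

$$r+s-Cr^{2/3}\le d_A(z)\le r+s+h+Cr^{2/3}.$$

For large $r$ this interval lies in $[2r+h(2r),\,2r+5h]$, because $2^{5/6}<2$. Its length is $h(1+Cr^{-1/6})$. By Eq. (4.4), good points contribute at most $(1+Cr^{-1/6})P_{2r}(A)$.

Every contributing bad point has $d_A(z)\ge d_{A_s}(z)\ge r$. By Minkowski's inequality and Eq. (4.4), their contribution has norm at most

$$\frac Ch\int_r^\infty\Lambda_A(v)\,e^{-\max(v,4r)^{1/8}}dv\le\delta P_r(A),$$

provided that $r_0$ is large. The Markov property now gives, for $u\ge s$,

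$$\|P_r(A_u)\|_p\le(1+Cr^{-1/6})\|P_{2r}(A_{u-s})\|_p+\delta\|P_r(A_{u-s})\|_p .\tag{4.7}$$

Next consider $G_r(s)$, assuming only that $r\le\ell$. A good point with $s<T_A([z])\le s+h$ has $d_A(z)$ in the interval $[s-Cr^{2/3},\,s+h+Cr^{2/3}]$, which lies in $[r+h,\,r+5h]$. Good points therefore contribute at most $(1+Cr^{-1/6})P_r(A)$.

Every contributing bad point has $[z]\notin A$, so it lies within distance $Cn$ of a surface site of $A$. Summing over that site bounds the norm of the bad contribution by $Cr^6e^{-(4r)^{1/8}}S(A)$. The Markov property and Eq. (4.5) give

$$\|G_r(u)\|_p\le(1+Cr^{-1/6})\|P_r(A_{u-s})\|_p+\delta\|G_r(u-s)\|_p .\tag{4.8}$$

Now put $r_j=2^jr$ and $k_j=\lceil(R/r_j)^{1/2}\rceil$. Iterate (4.8) $k_0$ times on its last term. For $j=0,\dots,J-1$, iterate (4.7) at scale $r_j$ in the same way, $k_j$ times. Three things must be accounted for.

- The remainder at scale $r_j$ is at most $C\ell^2e^{-R^{1/8}}/h(r_j)$, since $k_jr_j^{1/8}\ge R^{1/8}$. These remainders sum to at most $C\ell^2e^{-R^{1/8}}$.
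- Each stage multiplies the main term by at most $(1+Cr_j^{-1/6})/(1-e^{-r_j^{1/8}})$. The product of these factors is at most $1+Cr^{-1/6}$.
- The total time shift is an integer, and is at most $4R+4\sum_{j<J}\sqrt{Rr_j}\le14R$.

This proves (4.6). ∎

Lemma 4 yields a bound that is uniform in the initial state:

$$\big\|\,\#\big(\partial A_t\cap(z_0+\ell K)\big)\big\|_2\le C\ell\qquad\text{for }\ell\ge1,\ t\ge14\ell .\tag{4.9}$$

For $\ell<r_0$ this is trivial. Otherwise take $r=r_0$ and $\ell/2<R\le\ell$. Averaging (4.3) over $v'\in[R/2,R]$ shows that $P_R(A)\le C\ell^2/R\le C\ell$ for every $A$. Equations (4.5) and (4.6) then give (4.9).

### C. Absence of oscillations

The next argument is related to the time-shift method for one-dimensional particle systems [14], and to the Pemantle–Peres lower bound on planar passage-time fluctuations [15]. It applies here because (4.9) makes the surface effectively one-dimensional.

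We need the usual bound on the speed of influence. In two copies of the process driven by the same clocks, a discrepancy can spread only along a self-avoiding path whose clocks ring in order. The probability that such a path of $k$ steps starts (or ends) at a given site within time $u$ is at most

$$(4mu)^k/k!\le e^{-k}\qquad\text{for }k\ge30mu .\tag{4.10}$$

**Lemma 5.** *Let $Q$ be an $L\times L$ block of sites, with $L$ large. Let $F(\eta)=\sum_{x\in Q\cap\partial A}\phi(x)$, where $0\le\phi\le1$. For an arbitrary initial state and $t\ge L^{6/5}$,*

$$\Big|\frac d{dt}\mathbb EF(\eta_t)\Big|\le\frac{CL}{\sqrt{\log L}} .$$

*Proof.* Let $F_u(\eta)$ be the mean of $F$ after time $u$, starting from $\eta$. Let $\nabla_xF_u$ be its change under one hit at $x$. Denote the derivative in the statement by $D$. The semigroup property gives, for every $u\in[0,t]$,

$$D=m\,\mathbb E\sum_{x\in\partial A_{t-u}}\nabla_xF_u(\eta_{t-u}).\tag{4.11}$$

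The quadratic variation of the bounded martingale $F_{t-s}(\eta_s)$ gives

$$\operatorname{Var}F(\eta_t)=m\int_0^t\mathcal E(u)\,du,\qquad\mathcal E(u)=\mathbb E\sum_{x\in\partial A_{t-u}}\big(\nabla_xF_u(\eta_{t-u})\big)^2 .$$

By (4.10), the sums converge uniformly in the state. By (4.9), the variance is at most $CL^2$.

Take $L\le u\le t/15$. A site at lattice distance $j\ge30mu+1$ from $Q$ has $|\nabla_xF_u|\le CL^2e^{-j}$. All such sites together contribute at most $C$ to (4.11).

The other sites are covered by a bounded number of translates of $uK$. Since $t-u\ge14u$, Eq. (4.9) shows that on average at most $Cu$ of them lie on the surface. The Cauchy–Schwarz inequality gives

$$(|D|-C)_+^2\le Cu\,\mathcal E(u).$$

Dividing by $u$ and integrating over $[L,t/15]$, we obtain $(|D|-C)_+^2\log(t/15L)\le CL^2$. ∎

### D. Proof of Theorem 1

We return to growth from the seed. An event is called *almost certain* if it fails with probability $O(t^{-q})$ for every $q$. By (4.1) and linearity, we may assume that $0\le f\le1$. Put

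$$f_t(x)=f(x/t)\,\mathbf 1\{\mu(x)\le2t\},\qquad\sigma(f)=\int f\,d\sigma .$$

Fix an integer $r\ge r_0$, with $h=r^{5/6}$, and let $t\to\infty$. Choose $R=2^Jr$ in $(t^{1/10}/2,\,t^{1/10}]$. Set $t_0=t-14R$ and $\mathbb E_0=\mathbb E[\,\cdot\mid\mathcal F_{t_0}]$. In the weight take $z_0=0$ and $\ell=t^2$, so that $\psi=1-O(1/t)$ on $3tK$. Finally, let

$$\Delta_f=\sum_{x\in A_{t+h}\setminus A_t}f_t(x).$$

**Step 1: upper bound on the growth.** Choose $R'=2^{J'}R$ of order $t^{9/10}$. Then $h(R')$ is of order $t^{3/4}$, which is much larger than the error in (4.1). On the event (4.1), the area of an annulus gives

$$P_{R'}(A_u)\le(2\kappa+o(1))t\qquad\text{for all }u\le t .$$

Off that event, $P_{R'}\le Ct^4$. Apply Lemma 4 to the scales $R,R'$, with $p=(\log t)^2$. It gives $\|P_R(A_u)\|_p\le(2\kappa+o(1))t$ uniformly for $t_0\le u\le t$.

By conditional Jensen, Markov's inequality and a union bound, it is almost certain that

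$$\mathbb E_0P_R(A_{t-k})\le(2\kappa+r^{-1/6})t\qquad\text{for }k=0,\dots,14R .\tag{4.12}$$

In particular $P_R(A_{t_0})\le Ct$. Now apply Lemma 4 to the scales $r,R$, with $p=1$, starting at time $t_0$. On the event (4.12) we obtain

$$\mathbb E_0\Delta_1\le(2\kappa+Cr^{-1/6})\,th .\tag{4.13}$$

**Step 2: distribution of the growth.** Condition on $\mathcal F_{t-r}$, and suppose that $A=A_{t-r}$ satisfies (4.1). Consider the points $z$ with

$$r+Cr^{2/3}<d_A(z)<r+h-Cr^{2/3}.$$

By Lemma 2, each has $[z]\in A_{t+h}\setminus A_t$ with conditional probability at least $1-Ce^{-r^{1/4}}$.

For $\omega\in\partial K$, the function $v\mapsto d_A(v\omega)$ is 1-Lipschitz. It rises from at most $1$ to more than $2r$ within a range $v=t+O(t^{2/3})$. The points under consideration therefore occupy a set of $v$ of measure at least $h-Cr^{2/3}$ in that range.

Integrate using $dz=2\kappa v\,dv\,\sigma(d\omega)$. It is almost certain that the conditional probability, given $\mathcal F_{t_0}$, of a failure of (4.1) is at most $1/t$. Hence, almost certainly,

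$$\mathbb E_0\Delta_f\ge\big(2\kappa\sigma(f)-Cr^{-1/6}\big)th .$$

The same bound holds for $1-f$. Together with (4.13), this gives

$$|\mathbb E_0\Delta_f-2\kappa\sigma(f)\,th|\le Cr^{-1/6}th .\tag{4.14}$$

**Step 3: from growth to surface sites.** Put $\Sigma(u)=\mathbb E_0\sum_{x\in\partial A_u}f_t(x)$ and $L=\lfloor R^{5/6}\rfloor$. Call a site $x\in2tK$ *active* if $|d_{A_{t_0}}(x)-14R|\le L$.

Apply Lemma 2 at time $t_0$, with $n=\max(d_{A_{t_0}}(x),30R)$. It shows that an inactive site of $2tK$ belongs to the surface during $[t,t+h]$ with conditional probability at most $Ce^{-R^{1/4}}$.

Tile the lattice by $L\times L$ blocks. The unit cells of a block containing an active site lie in the shell $|d_{A_{t_0}}-14R|\le3L$. By (4.4) and (4.12), there are at most $Ct/L$ such blocks. Apply Lemma 5 to each of them, starting at time $t_0$. For $t\le u\le t+h$ we get

$$|\Sigma(u)-\Sigma(t)|\le\frac{Cht}{\sqrt{\log L}}+Ct^2e^{-R^{1/4}}=o(t).\tag{4.15}$$

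The process $n_x(u)-m\int_0^u\mathbf 1\{x\in\partial A_v\}\,dv$ is a martingale, and

$$0\le n_x/m-\mathbf 1\{x\in A\}\le\mathbf 1\{x\in\partial A\}.$$

Consequently,

$$\Big|\int_t^{t+h}\Sigma(u)\,du-\mathbb E_0\Delta_f\Big|\le\max\{\Sigma(t),\Sigma(t+h)\}.$$

With (4.15), this yields $|h\Sigma(t)-\mathbb E_0\Delta_f|\le\Sigma(t)+o(t)$. By (4.14), it is almost certain that

$$|\Sigma(t)/t-2\kappa\sigma(f)|\le Cr^{-1/6}.\tag{4.16}$$

**Step 4: concentration.** Condition on $\mathcal F_{t_0}$ and assume (4.12). For each active $x$, recompute the indicator of $x\in\partial A_t$ after switching off, from time $t_0$, all clocks at lattice distance greater than $500mR$ from $x$. Call the result $I_x$. By (4.10), it differs from the true indicator with probability at most $Ce^{-R}$.

There are at most $CtR$ active sites. The sum $\sum f_t(x)I_x$ therefore depends on at most $CtR^3$ independent clocks, each of which can change it by at most $CR^2$. By the bounded differences inequality [10], it deviates from its mean by more than $t^{9/10}$ with probability at most

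$$2\exp\big(-ct^{4/5}/R^7\big)\le2\exp\big(-ct^{1/10}\big).$$

The inactive sites are negligible by Step 3. Since $r$ in (4.16) is arbitrary, for each $\epsilon>0$ it is almost certain that

$$\Big|\frac1t\sum_{x\in\partial A_t}f(x/t)-2\kappa\sigma(f)\Big|\le\epsilon .\tag{4.17}$$

**Step 5: prescribed cluster size.** Apply (4.17) at the times $t_k=k^{1/3}$. The number of rings in $2t_kK$ during $[t_k,t_{k+1}]$ is Poisson with bounded mean, so it is almost certainly less than $t_k^{1/2}$. Each ring changes the surface at no more than five sites. A union bound, with (4.1) and uniform continuity of $f$ on $2K$, shows that (4.17) holds simultaneously for all $t\ge s$, except with probability $O(s^{-q})$ for every $q$.

By (4.1), the $N$th particle arrives at time $\sqrt{N/\kappa}+O(N^{1/3})$, except with probability $O(N^{-q})$. This proves (2.2).

Taking $f=1,|x|,|x|^2$ gives (2.3) and (2.4). Almost sure convergence follows from the Borel–Cantelli lemma. Convergence in mean follows because $w\le N$ and $\mathcal N\le4N$. ∎

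## V. Discussion

We have shown that the surface sites of a noise reduced Eden A cluster obey a strong law for every $m$. Their limiting angular density is proportional to $\varrho(\theta)^2$. This turns the fitted coefficient $b(m)$ of Ref. [3] into the exact expression (2.4), and proves the $N^{1/2}$ branch of the ansatz for $m\ge13$. It also corrects the zero-noise coefficient by about seven percent. The slow $m^{-1/2}$ approach to that coefficient would make the correction hard to see at moderate $m$.

The proof also covers the ordinary bond model, Eden B, which is the model of Ref. [7] and the planar exponential case of Ref. [8]. There a vacant site $x$ is occupied at rate $c_x\le4$, its number of occupied neighbours. Lemmas 1–4 hold with exponential weights on bonds. In Lemma 5 and Sec. IV D, each surface site is counted $c_x$ times, the hit rate $m$ is replaced by $c_x$, and (4.10) is used with clocks of rate four. The martingale in Step 3 becomes $\mathbf 1\{x\in A_u\}-\int_0^uc_x(v)\,dv$, with $c_x=0$ on occupied sites. The number of perimeter bonds is therefore almost surely $(2\kappa+o(1))t$ at all large times, where $\kappa$ is now the area of the bond limit shape. For this model, the result removes the exceptional times, the logarithmic factors and the curvature hypothesis of Ref. [8], and identifies the constant.

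Two parts of the ansatz remain unproved. For $m\le12$, Theorem 1 holds, but positivity of $b(m)$ is equivalent to the limit shape not being a disc. At $m=1$ this is a long-standing open question [16]. We have also not derived the intermediate $N^{1/6}$ regime, which concerns the random fluctuations about the limit shape.
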